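\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem-intr}{Theorem}
\newtheorem{corollary-intr}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the Wiener test for boundary singularities of $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary points of an arbitrary bounded open set that can carry the fundamental singularity of an equation of $p$-Laplace type, for all $p\in(1,n]$. The same test decides whether the Green function disappears when its pole tends to the point. This extends the linear theory of \cite{Br44, LSW, Ab18}, but for every $p\neq 2$ the test differs from the Wiener criterion of \cite{Mz70, KM94}. As an application, for $p\in[2,n]$ we characterize the open sets in which the superharmonic solutions of \cite{KM92} with zero boundary values are renormalized solutions, and in which renormalized solutions with nonnegative data are stable under weak convergence without tightness. This takes the local theorem of \cite{KKT} up to the boundary. We also show that the characterization fails for every $p<2$.
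\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intr}

In this paper we study solutions of equations of $p$-Laplace type that vanish on the boundary except on a set of capacity zero. An interior point always carries a fundamental singularity \cite{Se65, KV}. At a point of a smooth boundary the singular solutions grow faster than the fundamental solution (cf. \cite{BV07}). Which boundary points of a general open set behave like interior points in this respect?

For linear equations they are the irregular points. This goes back to \cite{Br44} for the Laplacian and is explained by the symmetry of the Green function. For measurable coefficients see \cite{LSW}, and see \cite{Ab18} for the formulation as a Wiener test for the removability of the logarithmic singularity. When $p\neq2$, the regular points were characterized in \cite{Mz70, LM85, KM94}, and regularity at infinity is studied in \cite{BBM}. But no duality links regularity to singular solutions, and to our knowledge the question above has remained open. We answer it, and then we treat singularities that are spread over the boundary.

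\subsection{On the fundamental singularity and the Green function}

Throughout, $n\geq 2$, $p\in(1,n]$, $\Omega\subset\R^n$ is a bounded open set, and $E=\R^n\setminus\Omega$. We consider the operator $-\dv\A(x,\nabla u)$, where $\A:\R^n\times\R^n\to\R^n$ is measurable in $x$, continuous and strictly monotone in $\xi$, and
\begin{equation}\label{Equ:structure}
\A(x,\xi)\cdot\xi\geq\alpha|\xi|^p,\quad |\A(x,\xi)|\leq\beta|\xi|^{p-1},\quad \A(x,t\xi)=|t|^{p-2}t\,\A(x,\xi)
\end{equation}
for some $\alpha,\beta>0$ and all $t\neq0$. The size of the fundamental singularity is
$$
\Gamma(r)=r^{-\frac{n-p}{p-1}}\ \text{ when } p<n,\qquad \Gamma(r)=\log(2+\tfrac1r)\ \text{ when } p=n.
$$
Let
$$
\omega_i(y)=\{2^{-i-1}\leq|x-y|\leq2^{-i}\},\qquad \omega_i'(y)=\{2^{-i-2}<|x-y|<2^{-i+1}\},
$$
and
\begin{equation}\label{Equ:series}
S(E,y)=\sum_{i=1}^\infty\Gamma(2^{-i})^{p-1}\cp(E\cap\omega_i(y),\omega_i'(y)).
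\end{equation}
Sets with $S(E,y)<\infty$ were introduced by Liu, Ma, Qing and Zhong \cite{LMQZ} (see \cite{MQ21} for $p=n$), who call them $p$-thin for the singular behavior at $y$. They proved that these are exactly the exceptional sets in the asymptotics of $p$-superharmonic functions at an interior point. We show that this series is also the Wiener test for the fundamental singularity at the boundary. Below, q.e.\ means outside a set of $p$-capacity zero, and $G(\cdot,y)$ is any Green function of $\Omega$ with pole $y$ (cf. Definition \ref{Def:green}).

\begin{theorem-intr}\label{Thm:point-intr}
Let $p\in(1,n]$ and $x_0\in\partial\Omega$. Then the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $S(E,x_0)=\infty$.
\item If $u$ is $\A$-subharmonic in $\Omega$, $u\leq C\Gamma(|x-x_0|)$ for some $C$, and $\limsup_{x\to\xi}u(x)\leq0$ for q.e.\ $\xi\in\partial\Omega$, then $u\leq0$.
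\item For every $f\in C(\partial\Omega)$ there is exactly one $\A$-harmonic function $u$ in $\Omega$ such that $u/\Gamma(|x-x_0|)$ is bounded and $\lim_{x\to\xi}u(x)=f(\xi)$ for q.e.\ $\xi\in\partial\Omega$.
\item $G(\cdot,y)\to0$ locally uniformly in $\Omega$ as $y\to x_0$.
\end{enumerate}
\end{theorem-intr}

In particular (ii)--(iv) do not depend on $\A$. For comparison, by \cite{Mz70, KM94} the point $x_0$ is regular if and only if
\begin{equation}\label{Equ:wiener}
\sum_{j=1}^\infty\Big(2^{j(n-p)}\cp\big(E\cap B(x_0,2^{-j}),B(x_0,2^{-j+1})\big)\Big)^{\frac1{p-1}}=\infty .
\end{equation}
So the two variables of the Green function obey different tests.

\begin{corollary-intr}\label{Cor:compare-intr}
For each $p\in(2,n]$ there is a bounded domain whose boundary points are all regular and in which {\rm(ii)--(iv)} fail at one boundary point. For each $p\in(1,2)$ there is a bounded domain in which {\rm(ii)--(iv)} hold at an irregular boundary point.
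\end{corollary-intr}

\subsection{On measure data and zero boundary values}

Let $T_t(s)=\max\{-t,\min\{s,t\}\}$. For a finite measure $\mu\geq0$ in $\Omega$, Kilpel\"ainen and Mal\'y \cite{KM92} solved $-\dv\A(x,\nabla u)=\mu$ by an $\A$-superharmonic function with
\begin{equation}\label{Equ:zero-data}
T_t(u)\in W^{1,p}_0(\Omega)\quad\text{for all } t>0.
\end{equation}
The other standard notion is that of a renormalized solution \cite{DMOP}. By \cite{KKT} the two notions agree locally. They need not agree globally: in a punctured ball, the Green function of the full ball with pole at the puncture satisfies \eqref{Equ:zero-data} with $\mu=0$. For the same reason, the stability theorem of \cite{DMOP} does not allow mass to escape to the boundary. We find all open sets in which these difficulties are absent, assuming
\begin{equation}\label{Equ:monotone}
p\geq 2\quad\text{and}\quad(\A(x,\xi)-\A(x,\eta))\cdot(\xi-\eta)\geq\alpha|\xi-\eta|^p .
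\end{equation}
The $p$-Laplacian satisfies this for $p\geq2$.

\begin{theorem-intr}\label{Thm:global-intr}
Let $p\in[2,n]$ and assume \eqref{Equ:monotone}. Then the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $S(E,y)=\infty$ for every $y\in\partial\Omega$.
\item The only $\A$-harmonic function in $\Omega$ that satisfies \eqref{Equ:zero-data} is zero.
\item Every nonnegative $\A$-superharmonic function in $\Omega$ that satisfies \eqref{Equ:zero-data} and has finite Riesz measure is a renormalized solution.
\item Whenever $\mu_k\geq0$ have bounded masses and converge to $\mu$ against $C_0^\infty(\Omega)$, any sequence of renormalized solutions with data $\mu_k$ has a subsequence that converges a.e.\ to a renormalized solution with datum $\mu$.
\end{enumerate}
\end{theorem-intr}

By Corollary \ref{Cor:compare-intr}, regularity of the whole boundary is not enough for (b)--(d) when $p>2$. No growth condition is imposed in (b), and the singularity may be a measure without atoms. So Theorem \ref{Thm:global-intr} does not follow from Theorem \ref{Thm:point-intr}. In fact its range of exponents is optimal.

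\begin{theorem-intr}\label{Thm:example-intr}
For each $p\in(1,2)$ and each $\A$ there is a bounded open set for which {\rm(a)} holds and {\rm(b)} fails.
\end{theorem-intr}

We do not give a characterization of (b) for $p<2$.

\subsection{Organization}
In Section \ref{Sec:flux} we collect the facts that we need, compare boundary flux with capacity, and prove Theorem \ref{Thm:point-intr} and Corollary \ref{Cor:compare-intr}. In Section \ref{Sec:measure} we show that \eqref{Equ:series} converges at almost every point of a singularity. We then deduce Theorem \ref{Thm:global-intr} and construct the example for Theorem \ref{Thm:example-intr}.

\section{On boundary flux and the fundamental singularity}\label{Sec:flux}

The flux that leaves a fundamental singularity is finite, and all of it is absorbed by $E$. In this section we show that the part absorbed at distance about $2^{-i}$ is measured by the $i$th term of \eqref{Equ:series}.

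\subsection{Definitions and known facts}\label{Subsec:basics}

Our terminology is that of \cite{HKM}. We write $\A(\nabla u)$ for $\A(x,\nabla u)$ and $\|\mu\|$ for the mass of a measure. Sobolev functions are taken to be quasicontinuous, and functions with zero boundary values are extended by zero. For a compact subset $K$ of a bounded open set $D$, $\cp(K,D)$ is the infimum of $\int|\nabla\varphi|^p$ over $\varphi\in C_0^\infty(D)$ with $\varphi\geq1$ on $K$. One may equally use $\varphi\in W^{1,p}_0(D)$ with $\varphi\geq1$ q.e.\ on $K$. The Sobolev capacity is denoted by $C_p$. If $w$ is a subsolution, we call the nonnegative measure $\dv\A(\nabla w)$ its flux.

\begin{lemma}\label{Lem:basics} {\rm(\cite[Chapters 3, 6, 7 and 9]{HKM})}
\begin{enumerate}[label=\rm(\arabic*)]
\item A subsolution $w\geq0$ satisfies $\|\varphi\nabla w\|_p\leq C\|w\nabla\varphi\|_p$ for Lipschitz cutoff functions $\varphi\geq 0$. For each $s>0$ and each ball $B$ in its domain,
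$$
\sup_{\frac12B}w\leq C(s)\Big(\frac1{|B|}\int_Bw^s\Big)^{1/s}.
$$
\item Locally bounded $\A$-subharmonic functions are subsolutions. Relatively closed sets of capacity zero are removable for bounded $\A$-subharmonic functions.
\item Quasi-every $\xi\in\partial\Omega$ satisfies \eqref{Equ:wiener}. If $\xi$ is such a point, $u$ is $\A$-harmonic in $\Omega$, and $\zeta u\in W^{1,p}_0(\Omega)$ for a cutoff function $\zeta$ equal to $1$ near $\xi$, then $u(x)\to0$ as $x\to\xi$.
\item Let $u,h$ be bounded $\A$-harmonic functions in $\Omega$, one of them in $W^{1,p}(\Omega)$. If $\limsup u\leq\liminf h$ q.e.\ on $\partial\Omega$, then $u\leq h$.
\end{enumerate}
\end{lemma}

For a measure $\mu\geq0$ the Wolff potential is
$$
W^\mu(x,r)=\int_0^r\Big(\frac{\mu(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t,\qquad W^\mu(x)=W^\mu(x,2).
$$

\begin{theorem}\label{Thm:KM} {\rm(\cite[Theorem 1.6]{KM94})}
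If $v\geq0$ is $\A$-superharmonic in $B(x,3r)$ with Riesz measure $\mu=-\dv\A(\nabla v)$, then
$$
cW^\mu(x,r)\leq v(x)\leq C\big(\inf_{B(x,r)}v+W^\mu(x,2r)\big).
$$
\end{theorem}

\begin{theorem}\label{Thm:HW} {\rm(\cite{HW}, \cite[Sections 4.5 and 6.3]{AH96})}
For a finite measure $\mu\geq0$, $\varphi\in W^{1,p}(\R^n)$ and $t>0$,
$$
\int|\varphi|\,d\mu\leq C\|\varphi\|_{W^{1,p}}\Big(\int W^\mu d\mu\Big)^{\frac{p-1}p},\qquad C_p(\{W^\mu>t\})\leq Ct^{1-p}\|\mu\| .
$$
\end{theorem}

Suppose that $\mu\geq 0$ belongs to $W^{-1,p'}(\R^n)$ and is supported in $\bar B(0,\frac14)$. Let $v\in W^{1,p}_0(B(0,10))$ solve $-\dv\A(\nabla v)=\mu$. Testing with $T_t(v)$ for $t=\inf_{B(x,1)}v$ gives $t\leq C\|\mu\|^{1/(p-1)}\leq CW^\mu(x)$ when $|x|<1$. Hence, by Theorem \ref{Thm:KM},
\begin{equation}\label{Equ:global-wolff}
c\|\mu\|^{\frac1{p-1}}\leq c'W^\mu\leq v\leq CW^\mu\quad\text{in } B(0,1).
\end{equation}

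\begin{definition}\label{Def:green}
A Green function with pole $y\in\Omega$ is an $\A$-superharmonic function $G(\cdot,y)\geq0$ in $\Omega$ with Riesz measure $\delta_y$ such that $(1-\zeta)G(\cdot,y)\in W^{1,p}_0(\Omega)$ whenever $\zeta\in C_0^\infty(\Omega)$ equals $1$ near $y$.
\end{definition}

Green functions are obtained by mollifying $\delta_y$ and passing to the limit as in \cite[Theorem 2.4]{KM92} (see also \cite{Ho90, BBL}). They tend to infinity at the pole by Theorem \ref{Thm:KM}. We do not need their uniqueness.

\begin{lemma}\label{Lem:potentials}
Let $u$ be a Green function with Riesz measure $\mu=\delta_y$, or let $u\in W^{1,p}_0(\Omega)$ solve $-\dv\A(\nabla u)=\mu$, where $\mu$ is a probability measure with bounded density and compact support in $\Omega$.
\begin{enumerate}[label=\rm(\arabic*)]
\item $u$ is a subsolution in $\R^n\setminus\supp\mu$, and its flux is a probability measure on $\partial\Omega$.
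\item $\int|\nabla T_t(u)|^p\leq t/\alpha$ and $u(x)\leq C\Gamma(\operatorname{dist}(x,\supp\mu))$, with $C$ independent of $\mu$.
\item Let $u_k$ be such functions, and suppose that $\supp\mu_k$ eventually misses each compact subset of $\Omega$. Then a subsequence converges locally uniformly in $\Omega$ to an $\A$-harmonic function that satisfies \eqref{Equ:zero-data}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0\leq\varphi\in C_0^\infty(\R^n\setminus\supp\mu)$, test with $\varphi\min\{u/\varepsilon,1\}$ and let $\varepsilon\to0$. This gives $\int\A(\nabla u)\cdot\nabla\varphi\leq0$. The flux is supported in $\partial\Omega$. If $\zeta\in C_0^\infty(\Omega)$ equals $1$ near $\supp\mu$, then testing with $1-\zeta$ shows that its mass is $\int\A(\nabla u)\cdot\nabla\zeta=1$.

(2) Test with $T_t(u)$, which in the case of a Green function is constant near the pole. This gives the first bound. The Sobolev inequality then gives $|\{u>t\}|\leq Ct^{-n(p-1)/(n-p)}$ for $p<n$, and Trudinger's inequality gives $|\{u>t\}|\leq Ce^{-ct}$ for $p=n$. So the mean of $u^{p-1}$ over any ball of radius $r$ is at most $C\Gamma(r)^{p-1}$, and Lemma \ref{Lem:basics}(1) applies.

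(3) Locally bounded families of $\A$-harmonic functions are normal, and $T_t(u_k)$ is bounded in $W^{1,p}_0(\Omega)$.
\end{proof}

\subsection{Flux and capacity}\label{Subsec:flux-capacity}

We begin with the estimate of the flux from above.

\begin{lemma}\label{Lem:flux-upper}
Let $w\geq0$ be a subsolution in an open set $D$ with flux $\sigma$. Then, for Lipschitz $\varphi\geq0$ with compact support in $D$,
\begin{equation}\label{Equ:flux-upper}
\int\varphi^pd\sigma\leq C\|w\nabla\varphi\|_p^{p-1}\|\nabla\varphi\|_{L^p(\{w>0\})}.
\end{equation}
In particular, if $D$ is bounded and $K\subset D$ is compact, then $\sigma(K)\leq C(\sup_Dw)^{p-1}\cp(K,D)$.
\end{lemma}

\begin{proof}
The left side equals $-p\int\varphi^{p-1}\A(\nabla w)\cdot\nabla\varphi$. Apply H\"older's inequality and Lemma \ref{Lem:basics}(1).
\end{proof}

The converse combines Moser's logarithmic estimate with De Giorgi's iteration. Let $\omega_i''(y)=\{2^{-i-3}<|x-y|<2^{-i+2}\}$. We omit the center when it is clear.

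\begin{lemma}\label{Lem:flux-lower}
Let $w\geq0$ be a subsolution in $\omega_i''$ with flux $\sigma$. Suppose that $w=0$ q.e.\ on a compact set $K\subset\omega_i$ and that $|\{w\geq L\}\cap\omega_i'|\geq\delta|\omega_i'|$, where $L,\delta>0$. Then
$$
L^{p-1}\cp(K,\omega_i')\leq C(n,p,\alpha,\beta,\delta)\,\sigma(\omega_i'').
$$
\end{lemma}

\begin{proof}
By scaling we may take $i=0$ and $L=1$. Let $k\in(0,\frac12)$ be a constant to be fixed in terms of $n,p,\alpha,\beta,\delta$, and put $\tau=k^{1-p}\sigma(\omega_0'')$. Since $\cp(K,\omega_0')\leq C$, we may assume $\tau\leq1$. By mollification,
\begin{equation}\label{Equ:almost-super}
-\int\A(\nabla w)\cdot\nabla\varphi\leq k^{p-1}\tau\|\varphi\|_\infty
\end{equation}
for every bounded $\varphi\geq0$ in $W^{1,p}$ with compact support in $\omega_0''$.

Take $\varphi=\eta^p(w+k)^{1-p}$, where the cutoff function $\eta$ equals $1$ on $\omega_0'$. Young's inequality gives $\int_{\omega_0'}|\nabla\log(w+k)|^p\leq C$. The function $(-\log(w+k))_+$ vanishes where $w\geq1$, so the Poincar\'e inequality yields
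\begin{equation}\label{Equ:small-set}
|\{w<k\}\cap\omega_0'|\leq C(\delta)\big(\log\tfrac1{2k}\big)^{-p}.
\end{equation}
Next take $\varphi=\eta^p(\ell-w)_+$ with $0<\ell\leq k$ and any cutoff function $0\leq\eta\leq1$. We get
\begin{equation}\label{Equ:de-giorgi}
\int|\nabla(\eta(\ell-w)_+)|^p\leq Ck^p\big(\tau+\|\nabla\eta\|_\infty^p|\{w<\ell\}\cap\supp\eta|\big).
\end{equation}
For $s=0,1,\dots,\infty$ let
$$
D_s=\{\tfrac13-\tfrac{2^{-s}}{12}<|x|<\tfrac32+\tfrac{2^{-s}}2\},\quad \ell_s=\tfrac k2(1+2^{-s}),\quad Y_s=|\{w<\ell_s\}\cap D_s| .
$$
From \eqref{Equ:de-giorgi} and the inequality $\int|f|^p\leq C|\{f\neq0\}|^{p/n}\int|\nabla f|^p$ we obtain
$$
Y_{s+1}\leq C4^{ps}Y_s^{p/n}(\tau+Y_s).
$$
By \eqref{Equ:small-set} we can fix $k$ so that $Y_0$ is small enough for the recursion $Y_{s+1}\leq2C4^{ps}Y_s^{1+p/n}$ to force $Y_s\to0$. Thus either $Y_s\leq\tau$ for some $s$, or $Y_s\to0$. In both cases $Y_\infty\leq\tau$.

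Finally use \eqref{Equ:de-giorgi} with $\ell=k/2$ and with $\eta\in C_0^\infty(D_\infty)$ equal to $1$ on $\omega_0$. The function $\eta(1-2w/k)_+$ equals $1$ q.e.\ on $K$, and its energy is at most $C\tau$.
\end{proof}

We will also use the following elementary bound.

\begin{lemma}\label{Lem:poincare}
Let $K\subset\omega_i$ be compact and $\varphi\in W^{1,p}(\omega_i')$. If $\varphi\geq1$ q.e.\ on $K$ and $\varphi\leq\frac12$ on at least half of $\omega_i'$, then $\cp(K,\omega_i')\leq C\int_{\omega_i'}|\nabla\varphi|^p$.
\end{lemma}

\begin{proof}
Multiply $(2\varphi-1)_+$ by a cutoff function and use the Poincar\'e inequality in $\omega_i'$.
\end{proof}

\subsection{The Wiener test at a point}\label{Subsec:test}

In this subsection $x_0=0$, the annuli are centered at $0$ unless we say otherwise, and $s_i$ is the $i$th term of $S(E,0)$. Theorem \ref{Thm:point-intr} rests on the next two propositions.

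\begin{proposition}\label{Prop:necessary}
Let $w\geq0$ be $\A$-subharmonic in $\R^n\setminus\{0\}$, with $w=0$ q.e.\ on $E$ and $w\leq C_0\Gamma(|x|)$. If $w\not\equiv0$, then $S(E,0)<\infty$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the flux of $w$. Then $\sigma\neq0$, since otherwise $w$ would be $\A$-harmonic and would vanish by Harnack's inequality. Put $L(r)=\max_{|x|=r}w$. By the maximum principle, $w\leq L(r)$ for $|x|\geq r$.

For small $r$ there is a radial Lipschitz function $\varphi$ that vanishes on $B(0,r)$, equals $1$ outside $B(0,\sqrt r)$, and satisfies $\int|\nabla\varphi|^p\leq C\Gamma(r)^{1-p}$. We cut it off far away, where $w=0$. Then \eqref{Equ:flux-upper} gives
$$
\sigma(\{|x|\geq\sqrt r\})\leq C\big(L(r)/\Gamma(r)\big)^{p-1}.
$$
This shows both that $\sigma$ is finite and that $L(r)\geq c\Gamma(r)$ for all small $r$.

By Lemma \ref{Lem:basics}(1), the mean of $w$ over $\omega_i'$ is then at least $c\Gamma(2^{-i})$ for large $i$. Since $w\leq C\Gamma(2^{-i})$ there, we have $w\geq c'\Gamma(2^{-i})$ on a fixed proportion of $\omega_i'$. Lemma \ref{Lem:flux-lower} gives $s_i\leq C\sigma(\omega_i'')$. The annuli $\omega_i''$ have bounded overlap, so $\sum s_i<\infty$.
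\end{proof}

\begin{proposition}\label{Prop:sufficient}
Suppose that $0\in\partial\Omega$ and $S(E,0)<\infty$. Then there are $y_k\in\Omega$ with $y_k\to0$ such that $G(\cdot,y_k)$ converges locally uniformly in $\Omega$ to an $\A$-harmonic function $u\not\equiv0$. It satisfies \eqref{Equ:zero-data} and $0\leq u\leq C\Gamma(|x|)$.
\end{proposition}

\begin{proof}
We first choose the poles. Adding almost optimal test functions for three annuli, we find Lipschitz functions $\varphi_k\geq0$ supported in $B(0,2^{-k+2})$ such that
$$
\varphi_k\geq1\text{ on } E\cap(\omega_{k-1}\cup\omega_k\cup\omega_{k+1}),\qquad \varepsilon_k:=\Gamma(2^{-k})^{p-1}\int|\nabla\varphi_k|^p\to0 .
$$
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By the maximal theorem and the Poincar\'e inequality, the mean of $(\mathcal M\varphi_k)^p$ over $\omega_k$ is at most $C\varepsilon_k$. For every $x$, the mean of $\Gamma(|x-y|)^{p-1}$ over $y\in\omega_k$ is at most $C\Gamma(2^{-k})^{p-1}$. Hence there is $y_k\in\omega_k$ with
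\begin{equation}\label{Equ:good-pole}
(\mathcal M\varphi_k)(y_k)^p+\int\Gamma(|x-y_k|)^{p-1}|\nabla\varphi_k(x)|^pdx\leq C\varepsilon_k .
\end{equation}
For large $k$ we have $\varphi_k(y_k)<1$, so $y_k\in\Omega$. Moreover $\varphi_k\leq\frac12$ on at least half of every $\omega_i'(y_k)$.

Let $u_k=G(\cdot,y_k)$ and let $\sigma_k$ be its flux. By Lemma \ref{Lem:potentials}, $\sigma_k$ is a probability measure on $\partial\Omega$ and $u_k\leq C\Gamma(|x-y_k|)$. The ball $B_k=B(y_k,2^{-k-2})$ has its closure in $\omega_{k-1}\cup\omega_k\cup\omega_{k+1}$. Lemmas \ref{Lem:flux-upper} and \ref{Lem:poincare} and \eqref{Equ:good-pole} therefore give
$$
\sigma_k(B_k)\leq C\sum_{i\geq k+2}\Gamma(2^{-i})^{p-1}\int_{\omega_i'(y_k)}|\nabla\varphi_k|^p\leq C\varepsilon_k .
$$
Outside $\frac12B_k$ we have $|x|\leq9|x-y_k|$, and so $u_k\leq C\Gamma(|x|)$. Lemma \ref{Lem:flux-upper} gives
$$
\sigma_k(\omega_i\setminus B_k)\leq C\Gamma(2^{-i})^{p-1}\cp\big((E\cap\omega_i)\setminus B_k,\ \omega_i'\setminus\tfrac12\bar B_k\big)\leq Cs_i .
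$$
For the last inequality, note that $\frac12\bar B_k$ meets $\omega_i'$ only if $|i-k|\leq3$. In that case we multiply a test function by a cutoff function and use the Poincar\'e inequality. Also $\sigma_k(\{0\})=0$, because points have capacity zero.

Thus we can fix $N$ such that $\sigma_k(B(0,2^{-N}))\leq\frac12$ for all large $k$. Fix $0\leq\varphi\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\partial\Omega\setminus B(0,2^{-N})$. By \eqref{Equ:flux-upper}, $\|u_k\nabla\varphi\|_p\geq c>0$. Pass to a subsequence as in Lemma \ref{Lem:potentials}(3). The functions $u_k$ are uniformly bounded on $\supp\varphi$ for large $k$, so the limit is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:point-intr}]
(i)$\Rightarrow$(ii). Let $\varepsilon>0$. The set $Z$ of points $\xi\in\partial\Omega\setminus\{0\}$ with $\limsup_{x\to\xi}u\geq\varepsilon$ is relatively closed in $\R^n\setminus\{0\}$ and has capacity zero. The function $w=(u-\varepsilon)_+$, extended by zero, vanishes near each point of $E\setminus(Z\cup\{0\})$. By Lemma \ref{Lem:basics}(2) it extends to an $\A$-subharmonic function in $\R^n\setminus\{0\}$. Proposition \ref{Prop:necessary} gives $w\equiv0$.

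(ii)$\Rightarrow$(iii). Let $f_\varepsilon$ be smooth with $|f-f_\varepsilon|\leq\varepsilon$ on $\partial\Omega$, and let $h_\varepsilon$ be the $\A$-harmonic function in $f_\varepsilon+W^{1,p}_0(\Omega)$. As $\varepsilon\to0$, these converge uniformly to a bounded solution. If $u$ is any solution in (iii), then $|u|\leq\max|f|$ by (ii). Hence $|u-h_\varepsilon|\leq\varepsilon$ by Lemma \ref{Lem:basics}(4), and $u$ is unique.

For the remaining implications, let $y_k\to0$. By Lemma \ref{Lem:potentials}, a subsequence of $G(\cdot,y_k)$ converges to an $\A$-harmonic function $u$ with \eqref{Equ:zero-data} and $0\leq u\leq C\Gamma(|x|)$. By Lemma \ref{Lem:basics}(3), $u$ tends to zero q.e.\ on $\partial\Omega$. So (iii) gives $u=0$, which proves (iii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(i) is Proposition \ref{Prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:compare-intr}]
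Remove from $B(0,1)$ the origin and the closed balls with centers $\frac34 2^{-i}e_1$ and radii $\rho_i\leq2^{-i-3}$, $i\geq1$. Every boundary point other than $0$ is regular.

For $p<n$ take $\rho_i=2^{-i-3}i^{-\gamma/(n-p)}$ with $\gamma>0$. Then $s_i$ is comparable to $i^{-\gamma}$. By monotonicity and subadditivity of capacity, the $j$th term of \eqref{Equ:wiener} is comparable to $j^{-\gamma/(p-1)}$. We choose $\gamma=p-1$ when $p>2$ and $\gamma=1$ when $p<2$.

For $p=n\geq3$ remove only the balls with $i=2^m$, $m\geq1$, and take $\rho_i=2^{-i-3}e^{-m2^m}$. Then $s_{2^m}\leq Cm^{1-n}$ and the other terms vanish, so $S(E,0)<\infty$. For $2^{m-1}<j\leq2^m$ the $j$th term of \eqref{Equ:wiener} is at least $c/(m2^m)$. Hence $0$ is regular.
\end{proof}

\section{On singular measures at the boundary and applications}\label{Sec:measure}

In this section the singularity is a measure rather than a point. We divide the solution by a potential of that measure and use the quotient as a test function for the capacities in \eqref{Equ:series}, at all centers simultaneously.

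\subsection{Renormalized solutions and the flux through high levels}\label{Subsec:renormalized}

Let $D$ be a bounded open set and $\mu\geq0$ a finite measure in $D$. Write $\mu=\mu_0+\mu_s$, where $\mu_0$ vanishes on sets of capacity zero and $\mu_s$ is concentrated on such a set. For $u\geq0$ with all $T_t(u)\in W^{1,p}_0(D)$, and for $l,m\geq1$, define the measures
$$
\nu_m=\tfrac1m\,\A(\nabla u)\cdot\nabla u\,\chi_{\{m<u<2m\}}\,dx,\qquad \sigma_l=l\,\A(\nabla u)\cdot\nabla u\,\chi_{\{0<u<1/l\}}\,dx .
$$
The following is one of the equivalent definitions in \cite[Section 2]{DMOP}, written for nonnegative data.

\begin{definition}\label{Def:renormalized}
Such a function $u$, finite a.e., is a renormalized solution with datum $\mu$ if $|\nabla u|^{p-1}\in L^q(D)$ for $q<\frac n{n-1}$, if $\nu_m\to\mu_s$ against bounded continuous functions on $D$, and if
\begin{equation}\label{Equ:renormalized}
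\int\A(\nabla u)\cdot\nabla(h(u)\varphi)=\int h(u)\varphi\,d\mu_0
\end{equation}
whenever $h$ is Lipschitz with compact support, $\varphi\in W^{1,p}(D)\cap L^\infty$ and $h(u)\varphi\in W^{1,p}_0(D)$.
\end{definition}

A renormalized solution satisfies $\int|\nabla T_t(u)|^p\leq t\|\mu\|/\alpha$ and has an $\A$-superharmonic representative with Riesz measure $\mu$ (cf. \cite{DMOP, KKT}). The local converse is the main theorem of \cite{KKT}.

\begin{theorem}\label{Thm:KKT} {\rm(\cite{KKT})}
If $u$ is $\A$-superharmonic in $D$ with Riesz measure $\mu$, then
$$
\int\A(\nabla u)\cdot\nabla(h(u)\varphi)=\int h(u)\varphi\,d\mu_0+h(+\infty)\int\varphi\,d\mu_s
$$
for all $\varphi\in C_0^\infty(D)$ and all Lipschitz $h$ such that $h'$ has compact support.
\end{theorem}

In the rest of this subsection and in the next one we assume that
\begin{equation}\label{Equ:standing}
\begin{gathered}
u\geq0\text{ is $\A$-superharmonic in $D$ with finite Riesz measure }\mu,\\
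T_t(u)\in W^{1,p}_0(D)\text{ for all } t>0.
\end{gathered}
\end{equation}
Then \eqref{Equ:renormalized} holds. To see this, let $\tilde h$ be Lipschitz with compact support and equal to $1$ on $\supp h$. Choose uniformly bounded $\varphi_i\in C_0^\infty(D)$ that converge to $h(u)\varphi$ in $W^{1,p}$ and q.e. Apply Theorem \ref{Thm:KKT} to $\tilde h$ and $\varphi_i$, and let $i\to\infty$.

We use \eqref{Equ:renormalized} with $h_{l,m}(t)=\min\{lt_+,1,(2-t/m)_+\}$. For bounded $\varphi\in W^{1,p}_{\rm loc}(\R^n)$ it reads
\begin{equation}\label{Equ:balance}
\int h_{l,m}(u)\A(\nabla u)\cdot\nabla\varphi=\int\varphi\,d\nu_m+\int\varphi\,h_{l,m}(u)\,d\mu_0-\int\varphi\,d\sigma_l .
\end{equation}
The choice $\varphi=1$ gives $0\leq\|\sigma_l\|-\|\nu_m\|\leq\|\mu\|$ for all $l,m$. So both families have bounded masses, and summing over dyadic levels gives
\begin{equation}\label{Equ:linear-energy}
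\int_{\{u<2m\}}|\nabla u|^p\leq Cm .
\end{equation}
Moreover,
\begin{equation}\label{Equ:nonzero}
\|\nu_m\|=\|\sigma_1\|>0\ \text{ for all $m$, if $\mu=0$ and $u\not\equiv0$}.
\end{equation}

\begin{lemma}\label{Lem:tight}
Assume \eqref{Equ:standing}. Then $u$ is a renormalized solution if and only if $\nu(\partial D)=0$ for every weak limit $\nu$ in $\R^n$ of a subsequence of $\nu_m$, $m\to\infty$.
\end{lemma}

\begin{proof}
The integrability of $|\nabla u|^{p-1}$ follows from \eqref{Equ:linear-energy} by the Marcinkiewicz estimates of \cite[Section 4]{B6}. Theorem \ref{Thm:KKT} with $h(t)=\min\{(t/m-1)_+,1\}$ shows that $\nu_m\to\mu_s$ against $C_0^\infty(D)$. So the only remaining condition is that no mass of $\nu_m$ escapes to $\partial D$.
\end{proof}

\subsection{Thinness at almost every point of a singularity}\label{Subsec:ae-thin}

The next theorem is the main part of Theorem \ref{Thm:global-intr}. For the Laplacian, statements of this kind belong to the theory of minimal thinness of Na\"{\i}m and Doob (cf. \cite{Do84}).

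\begin{theorem}\label{Thm:ae-thin}
Assume \eqref{Equ:monotone} and \eqref{Equ:standing}, and let $\nu$ be a weak limit in $\R^n$ of a subsequence of $\nu_m$, $m\to\infty$. Then $S(\R^n\setminus D,y)<\infty$ for $\nu$-a.e.\ $y$.
\end{theorem}

The proof has five steps. In Step 1 we set up approximations. In Step 2 we show that $\nu$ is singular with respect to the flux absorbed by the boundary. In Step 3 we prove a weighted energy bound for the quotient of $u$ and a potential. In Step 4 we show that this quotient stays away from zero on most of every small ball around a typical point. In Step 5 we sum the capacities.

\begin{proof}[Proof of Theorem \ref{Thm:ae-thin}]
We may assume that $\nu\neq0$ and, after a dyadic scaling, that $D\subset B(0,\frac14)$. We pass to further subsequences without changing notation. Constants may depend on $u$ and $\nu$, but not on $m$.

\vskip 0.1in\noindent{\bf Step 1.}\quad
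Let
$$
U_m=\int_0^uh_{m,m}(t)^{\frac1{p-1}}dt\in W^{1,p}_0(D)\cap L^\infty .
$$
Then $U_m\to u$ a.e.\ and $\A(\nabla U_m)=h_{m,m}(u)\A(\nabla u)$. The measure $\nu_m+h_{m,m}(u)\mu_0$ vanishes on sets of capacity zero. Let $\lambda_m$ be its restriction to the set where its Wolff potential is at most $N_m$, and let $e_m$ be the remainder. By Theorem \ref{Thm:HW}, $\lambda_m\in W^{-1,p'}(\R^n)$, and $\|e_m\|\leq1/m$ if $N_m$ is large. By \eqref{Equ:balance},
\begin{equation}\label{Equ:U-m}
-\dv\A(\nabla U_m)=\lambda_m+e_m-\sigma_m\quad\text{in }\R^n,
\end{equation}
and all bounded functions in $W^{1,p}(\R^n)$ are admissible test functions.

We may assume that $\lambda_m\rightharpoonup\lambda$ and $\sigma_m\rightharpoonup\sigma$. Note that $\lambda\geq\nu$. Let $v_m\in W^{1,p}_0(B(0,10))$ solve $-\dv\A(\nabla v_m)=\lambda_m$. It satisfies \eqref{Equ:global-wolff}.

Since $p\geq2$, Jensen's inequality and Fubini's theorem give
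\begin{equation}\label{Equ:mean-wolff}
\frac1{|B|}\int_BW^\kappa(x,\delta)\,dx\leq C\Big(\frac\delta r\Big)^{\frac p{p-1}}\big(r^{p-n}\kappa(2B)\big)^{\frac1{p-1}}
\end{equation}
for any measure $\kappa\geq0$, any ball $B$ of radius $r$, and $\delta\leq r$. We use this for the radii $t<\delta$ in the Wolff potential, and dominated convergence for $t\geq\delta$. It follows that $W^{\lambda_m}\to W^\lambda$ in $L^1(B(0,1))$, and we may assume convergence a.e.

Test the equations for $U_m$ and $v_m$ with $T_1((U_m-v_m)_+)$ and subtract. By \eqref{Equ:monotone}, the energy of this function is at most $1/(\alpha m)$. Hence
\begin{equation}\label{Equ:u-upper}
u\leq CW^\lambda\quad\text{a.e.}
\end{equation}

\vskip 0.1in\noindent{\bf Step 2.}\quad
We claim that, for $\nu$-a.e.\ $y$,
\begin{equation}\label{Equ:typical}
W^\lambda(y)=\infty\quad\text{and}\quad\lim_{r\to0}\frac{\sigma(\bar B(y,r))}{\lambda(\bar B(y,r))}=0 .
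\end{equation}
Let $K$ be a compact set on which $W^\lambda$ is bounded. Then $W^{\lambda|_K}$ is bounded in $\R^n$, because $\lambda(K\cap B(x,t))\leq\lambda(B(x',2t))$ for a point $x'\in K$ nearest to $x$.

Given $\varepsilon>0$, choose open sets $K\subset O'\subset\subset O$ with $\lambda(O\setminus K)\leq\varepsilon$. By \eqref{Equ:u-upper}, $u\leq C(K,O,O')+CW^{\lambda|_{O\setminus K}}$ a.e.\ in $O'$. By Theorem \ref{Thm:HW}, for large $m$ there is $\varphi_m$ with
$$
0\leq\varphi_m\leq1,\qquad\varphi_m=1\text{ a.e.\ on } O'\cap\{u>m\},\qquad\|\varphi_m\|_{W^{1,p}}^p\leq C\varepsilon m^{1-p}.
$$
Subtract \eqref{Equ:balance} for the pair $(1,1)$ from \eqref{Equ:balance} for the pair $(1,m)$. Since $h_{1,m}\geq h_{1,1}$, \eqref{Equ:linear-energy} gives
$$
\nu_m(O')\leq\int\varphi_m\,d\nu_1+\beta\int_{\{u<2m\}}|\nabla u|^{p-1}|\nabla\varphi_m|\leq o(1)+C\varepsilon^{1/p}.
$$
Therefore $\nu(K)=0$, which proves the first part of \eqref{Equ:typical}. By Theorem \ref{Thm:HW}, $\nu$ is concentrated on a set of capacity zero.

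On the other hand, letting $l\to\infty$ in \eqref{Equ:balance} with $m=1$ gives
$$
\int\varphi\,d\sigma\leq\int\varphi\,d(\nu_1+\mu_0)+C\|\nabla\varphi\|_p
$$
for $0\leq\varphi\in C_0^\infty(\R^n)$. So $\sigma$ vanishes on compact sets of capacity zero. Thus $\sigma$ and $\nu$ are mutually singular. The second part of \eqref{Equ:typical} follows from the differentiation theorem for measures and $\lambda\geq\nu$.

\vskip 0.1in\noindent{\bf Step 3.}\quad
Let $\psi_m=\min\{U_m/v_m,1\}$. Since $v_m\geq c>0$ in $B(0,1)$, we have $\psi_m\in W^{1,p}_0(D)$. We use test functions of Picone type (cf. \cite{DS, AH98}). Test \eqref{Equ:U-m} with $\psi_m$, test the equation for $v_m$ with $\psi_m^p/p$, and subtract. By homogeneity,
$$
\int_{\{U_m<v_m\}}\big(\A(\nabla U_m)-\A(\psi_m\nabla v_m)\big)\cdot\nabla\psi_m\leq\|\lambda_m\|+\|e_m\|\leq C .
$$
On $\{U_m<v_m\}$ we have $\nabla U_m-\psi_m\nabla v_m=v_m\nabla\psi_m$. So \eqref{Equ:monotone} gives
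$$
\int v_m^{p-1}|\nabla\psi_m|^p\leq C .
$$
In particular we may assume that $\psi_m\to\psi$ weakly in $W^{1,p}_0(D)$ and a.e. Use \eqref{Equ:global-wolff} and weak lower semicontinuity with the weights $\min\{N,\inf_{m\geq N}W^{\lambda_m}\}^{p-1}$, and let $N\to\infty$. We obtain
\begin{equation}\label{Equ:psi}
\int(W^\lambda)^{p-1}|\nabla\psi|^p<\infty,\qquad\psi\geq\min\{cu/W^\lambda,1\}\ \text{ a.e.\ in } B(0,1).
\end{equation}

For $|x-y|\leq\frac12$ we have $\Gamma(|x-y|)\leq C\int_0^2\chi_{\{|x-y|<t\}}t^{-\frac{n-p}{p-1}}\frac{dt}t$. Since $p-1\geq1$, Minkowski's integral inequality in $L^{p-1}(\nu)$ gives
$$
\int\Gamma(|x-y|)^{p-1}d\nu(y)\leq CW^\lambda(x)^{p-1}\quad\text{for } x\in D.
$$
By \eqref{Equ:psi} and Fubini's theorem,
\begin{equation}\label{Equ:weighted}
\int\Gamma(|x-y|)^{p-1}|\nabla\psi(x)|^pdx<\infty\quad\text{for $\nu$-a.e.\ } y.
\end{equation}

\vskip 0.1in\noindent{\bf Step 4.}\quad
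Fix $y\in\bar D$ that satisfies \eqref{Equ:typical} and \eqref{Equ:weighted}. Let $r_j=32^{-j}r_0$ and $B_j=B(y,r_j)$, where $r_0\in(\frac12,\frac34)$ is chosen so that $\lambda+\sigma$ charges none of the spheres $\partial B_j$. Put
$$
\theta_j=\big(r_j^{p-n}\lambda(B_j)\big)^{\frac1{p-1}},\qquad\tau_j=\big(r_j^{p-n}\sigma(B_j)\big)^{\frac1{p-1}},\qquad V_J=\sum_{j=0}^J\theta_j .
$$
By \eqref{Equ:typical}, $V_J\to\infty$ and $\sum_{j\leq J}\tau_j=o(V_J)$. Write $[f]_j=(|B_j|^{-1}\int_{B_j}|f|^{1/2})^2$. We claim that
\begin{equation}\label{Equ:u-lower}
\Big[\Big(c\sum_{j=1}^J\theta_j-u\Big)_+\Big]_J\leq C\sum_{j=0}^{J-1}\tau_j .
\end{equation}

We compare with local solutions on each $B_j$, as is customary in potential estimates (cf. \cite{DM11}). Fix $m$. Define $\theta_j^m$ and $\tau_j^m$ like $\theta_j$ and $\tau_j$, using $\lambda_m$ and $\sigma_m+e_m$, and let $\tau_{-1}^m=0$. Let $z_j\in U_m+W^{1,p}_0(B_j)$ solve $-\dv\A(\nabla z_j)=\lambda_m$ in $B_j$. It is nonnegative, and we take its $\A$-superharmonic representative. Testing with $T_t(z_j-U_m)$ and using \eqref{Equ:monotone} and the Poincar\'e inequality, we find
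$$
|\{|z_j-U_m|\geq t\}\cap B_j|\leq C(\tau_j^m/t)^{p-1}|B_j| .
$$
Hence $[z_j-U_m]_j\leq C\tau_j^m$.

Put $a_0=0$ and $a_{j+1}=\inf_{B_{j+1}}z_j$. For $j\geq1$ we have $(a_j-U_m)_+\leq|z_{j-1}-U_m|$ in $B_j$. Therefore, for all $j\geq0$,
\begin{equation}\label{Equ:deficit}
[(a_j-U_m)_+]_j\leq C\tau_{j-1}^m,\qquad[(a_j-z_j)_+]_j\leq C(\tau_{j-1}^m+\tau_j^m).
\end{equation}
The function $(a_j-z_j)_+$ is a subsolution. By Lemma \ref{Lem:basics}(1),
$$
z_j-a_j+C(\tau_{j-1}^m+\tau_j^m)\geq0\quad\text{in }\tfrac12B_j .
$$
Apply the lower bound of Theorem \ref{Thm:KM} to this function, at $x\in B_{j+1}$ and with $r=3r_{j+1}$. We get
$$
a_{j+1}\geq a_j-C(\tau_{j-1}^m+\tau_j^m)+c\theta_{j+1}^m .
$$
Summing over $j<J$ and using the first part of \eqref{Equ:deficit} gives \eqref{Equ:u-lower} for $U_m$, $\theta_j^m$ and $\tau_j^m$. Letting $m\to\infty$ proves the claim.

It follows from \eqref{Equ:u-lower} that $u\geq\frac c2V_J$ in $B_J$ outside a set of measure $o(|B_J|)$. We also have
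$$
\frac1{|B_{J+1}|}\int_{B_{J+1}}W^\lambda\leq CV_J .
$$
Indeed, the radii $t\leq r_{J+1}$ contribute at most $C\theta_J$ by \eqref{Equ:mean-wolff}. For $x\in B_{J+1}$ and $1\leq j\leq J$, the radii $t\in[r_{j+1},r_j]$ contribute at most $C\theta_{j-1}$, since $B(x,t)\subset B_{j-1}$. The radii $t\geq r_1$ contribute at most $C\theta_0$, since $\supp\lambda\subset B_0$. So Chebyshev's inequality and \eqref{Equ:psi} show that, for each $\delta>0$, there is $c_\delta>0$ with
\begin{equation}\label{Equ:psi-lower}
|\{\psi<c_\delta\}\cap B_{J+1}|\leq\delta|B_{J+1}|\quad\text{for all large } J.
\end{equation}

\vskip 0.1in\noindent{\bf Step 5.}\quad
Each small annulus $\omega_i'(y)$ lies in some $B_{J+1}$ and fills a proportion of it that is bounded below in terms of $n$. So we can fix $\delta$ in \eqref{Equ:psi-lower} such that $\psi\geq c_\delta$ on at least half of $\omega_i'(y)$ for all large $i$. Since $\psi=0$ q.e.\ outside $D$, Lemma \ref{Lem:poincare} applies to $1-\psi/c_\delta$ and gives
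$$
\cp(\omega_i(y)\setminus D,\omega_i'(y))\leq C\int_{\omega_i'(y)}|\nabla\psi|^p .
$$
Multiply by $\Gamma(2^{-i})^{p-1}$ and sum over $i$. The sum is finite by \eqref{Equ:weighted}.
\end{proof}

\subsection{Applications to the Dirichlet problem with measure data}\label{Subsec:applications}

\begin{proof}[Proof of Theorem \ref{Thm:global-intr}]
(a)$\Rightarrow$(b). Suppose that $u\not\equiv0$ is $\A$-harmonic and satisfies \eqref{Equ:zero-data}. Replacing $u$ by $-u$ if necessary, we may assume that $D=\{u>0\}$ is not empty. The functions $T_t(u_+)$ vanish q.e.\ outside $D$, so they belong to $W^{1,p}_0(D)$ (cf. \cite[Theorem 4.5]{HKM}). Thus \eqref{Equ:standing} holds with $\mu=0$.

Let $\nu$ be a weak limit of a subsequence of $\nu_m$. It is not zero, by \eqref{Equ:nonzero}. It is supported in $\partial\Omega$, because $u$ is locally bounded in $\Omega$. Theorem \ref{Thm:ae-thin} gives a point $y\in\partial\Omega$ with $S(E,y)\leq S(\R^n\setminus D,y)<\infty$, contrary to (a).

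(a)$\Rightarrow$(c). Apply Theorem \ref{Thm:ae-thin} with $D=\Omega$. By (a), every weak limit $\nu$ satisfies $\nu(\partial\Omega)=0$. Lemma \ref{Lem:tight} gives (c).

(c)$\Rightarrow$(d). The renormalized solutions $u_k$ are nonnegative and $\A$-superharmonic, and $\int|\nabla T_t(u_k)|^p\leq Ct$. In particular $|\{u_k>t\}|\to0$ as $t\to\infty$, uniformly in $k$. By the compactness theorem \cite[Theorem 1.17]{KM92}, a subsequence converges a.e.\ to an $\A$-superharmonic function $u\geq0$, which satisfies \eqref{Equ:zero-data}. Riesz measures are weakly continuous under such convergence \cite{TW02}, so the Riesz measure of $u$ is $\mu$. By (c), $u$ is a renormalized solution.

Finally, suppose that (a) fails. The function $u$ of Proposition \ref{Prop:sufficient} violates (b). The functions $G(\cdot,y_k)$ there are renormalized solutions by Lemma \ref{Lem:tight}, since they are bounded away from their poles. Their data $\delta_{y_k}$ converge to zero against $C_0^\infty(\Omega)$. By \eqref{Equ:nonzero}, their limit $u$ is not a renormalized solution with datum zero. So (d) fails as well.
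\end{proof}

We end by showing that, when $p<2$, a Cantor set can carry a singularity although none of its points can.

\begin{proof}[Proof of Theorem \ref{Thm:example-intr}]
Let $d=n-p$ and $\varkappa=2^{-n/d}<\frac12$. Start from a closed cube of side $r_0$ in $B(0,\frac18)$. Replace each cube repeatedly by its $2^n$ corner cubes, smaller by the factor $\varkappa$. Generation $k$ consists of $(r_0/r_k)^d$ cubes of side $r_k=\varkappa^kr_0$, and a ball of radius $t\geq r_k$ meets at most $C(t/r_k)^d$ of them. The limit set $K$ has finite $d$-dimensional Hausdorff measure, so it has capacity zero (cf. \cite[Theorem 2.27]{HKM}).

Let $b=(\frac12-\varkappa)/8$. For a cube $Q$ of generation $k$ with center $x_Q$, let
$$
B_Q=B(x_Q,br_k),\qquad H_Q=\bar B(x_Q,br_kk^{-2/d}).
$$
The closures of the balls $4B_Q$ are pairwise disjoint and miss $K$. Let $\Omega$ be obtained from $B(0,\frac14)$ by removing $K$ and the holes $H_Q$ of all generations $k\geq k_0$. The constants below do not depend on $k_0$.

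\vskip 0.1in\noindent{\bf Step 1.}\quad
We verify (a). It is clear at the boundary points that lie on spheres. Let $y\in K$, and let $Q$ be the cube of generation $j\geq k_0$ that contains $y$. For $j\leq k\leq2j$, spread the mass $r_k^dk^{-2}$ uniformly over each hole of generation $k$ inside $Q$. The resulting measure $\mu$ has mass comparable to $r_j^d/j$.

Let $x$ lie in one of these holes, of generation $k$. For $t\leq2br_k$ the ball $B(x,t)$ meets no other hole. The mass of the hole is comparable to the $d$th power of its radius, so these $t$ contribute at most $C$ to $W^\mu(x)$. For $t>2br_k$, a hole of generation $i$ can meet $B(x,t)$ only if $r_i\leq Ct$. Hence
$$
\mu(B(x,t))\leq Ct^d\sum_{i\geq j}i^{-2}\leq Ct^d/j .
$$
So the radii $2br_k<t\leq r_j$ contribute at most $Cj\cdot j^{-1/(p-1)}\leq C$. The radii $t>r_j$ also contribute at most $C$.

Thus $W^\mu\leq C$ on $\supp\mu$, and Theorem \ref{Thm:HW} gives $C_p(E\cap Q)\geq cr_j^d/j$. Let $s_i$ be the terms of $S(E,y)$. By subadditivity, for large $j$,
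$$
\frac cj\leq\sum_{\{i:\,2^{-i}\leq Cr_j\}}\Big(\frac{2^{-i}}{r_j}\Big)^ds_i .
$$
Summing over $j$ shows that $S(E,y)=\infty$.

\vskip 0.1in\noindent{\bf Step 2.}\quad
We show that (b) fails. For $m\geq k_0$, let $\mu_m$ be the probability measure spread uniformly over the shells $4B_Q\setminus3B_Q$ of generation $m$. Then $\mu_m(B(x,t))\leq Ct^d$ for all $x$ and $t$. Let $u_m\in W^{1,p}_0(\Omega)$ solve $-\dv\A(\nabla u_m)=\mu_m$, and let $\pi_m$ be its flux, as in Lemma \ref{Lem:potentials}.

If $Q$ has generation $k$, then $2B_Q$ is at distance at least $br_k$ from $\supp\mu_m$. The comparison principle and \eqref{Equ:global-wolff} give $u_m\leq CW^{\mu_m}\leq Ck$ in $2B_Q$. By Lemma \ref{Lem:flux-upper},
$$
\pi_m(H_Q)\leq Ck^{p-1}r_k^dk^{-2},\qquad\pi_m(K)=0 .
$$
So $K$ and the holes together absorb at most $C\sum_{k\geq k_0}k^{p-3}$. Since $p<2$, we can fix $k_0$ so that this is at most $\frac12$. Then $\pi_m(\partial B(0,\frac14))\geq\frac12$ for all $m$.

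Choose $0\leq\varphi\in C_0^\infty(\{|x|>\frac3{16}\})$ equal to $1$ on $\partial B(0,\frac14)$. By \eqref{Equ:flux-upper}, $\|u_m\nabla\varphi\|_p\geq c>0$. By Lemma \ref{Lem:potentials}, the functions $u_m$ are uniformly bounded on $\supp\varphi$, and a subsequence converges to an $\A$-harmonic function that satisfies \eqref{Equ:zero-data}. This function is not zero.
\end{proof}

\end{document}
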